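\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newenvironment{pf}{\noindent\textbf{Proof.}}{\hfill$\square$\medskip}

\begin{document}

\title{A Short Proof of Concurrent Non-Malleable Coin-Tossing\\ with Bare Public-Keys}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yao, Yung and Zhao gave a constant-round coin-tossing protocol that is concurrently non-malleable in the bare public-key model. We give a shorter proof of security, for the same protocol and under the same assumptions. Our simulator follows one execution without rewinding it, and learns secret keys only from executions independent of that one. Simulatability then takes three standard hybrid steps, and non-malleability is invoked in a single lemma. The argument also removes a bias in the original simulator and makes the randomness clause of the definition precise.
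\end{abstract}

\section{Introduction}

A concurrent man-in-the-middle (CMIM) adversary runs many sessions of a protocol at once, takes either role, and controls the schedule. A coin-tossing protocol is concurrently non-malleable (CNM) if such an adversary can do no more than abort sessions and copy outputs from one side to the other. A protocol of this kind can supply the common random string on which many other non-malleable protocols rely, so one wants it under a weak setup. The bare public-key (BPK) model of Canetti, Goldreich, Goldwasser and Micali \cite{CGGM} is such a setup: the players post keys before the interaction starts, and nobody certifies them.

The main theorem of Yao, Yung and Zhao \cite[Theorem 5.1]{YYZ} states that a certain constant-round protocol is a CNM coin-tossing protocol in this model. We give a new proof of it.

\subsection{Our contributions}

We keep the protocol and the assumptions, and our simulator has expected polynomial running time and negligible error. The randomness clause of the original definition, read to the letter, is met by no protocol. We prove it in the form that \cite{YYZ} explain in words and argue for in their proof. Section~\ref{comments} states the differences.

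The original simulator restarts the adversary whenever it extracts a key. Its analysis first proves simulatability conditioned on extraction not failing. It then bounds the failure probability, using a proposition on indistinguishable auxiliary inputs and an induction over the sets of extracted keys. Finally it repeats the failure analysis for three kinds of right sessions. Two changes let us do without this structure.

\begin{itemize}
\item \emph{There is only one exceptional event:} the adversary completes a proof that the known keys do not explain. If extraction from that proof gives no new key, the simulator notes the fact and goes on. So simulatability needs no conditioning, and the failure analysis is done once.
\item \emph{Keys come from independent executions.} One execution, the pilot, decides how many keys are needed, but nothing is extracted from it. The hybrids for simulatability change only the pilot and never meet a rewinding. The same independence gives the running time.
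\end{itemize}

The second change also lets us repair an error. Suppose the adversary finishes its first proof, under a key of its own, for half of the verifier's challenges, and halts otherwise. A simulator that restarts with fresh coins after extraction outputs a halted view with probability $3/4$ instead of $1/2$. Ours outputs an execution that needs the same number of extractions as the pilot, which restores the distribution. We also supply two steps absent from the original sketch: the adversary must choose which output to copy before seeing it (Lemma~\ref{copy}), and choosing among executions does not bias the outputs (Lemma~\ref{bias}).

\subsection{Related works}

Non-malleability is due to Dolev, Dwork and Naor \cite{DDN}, and coin-tossing to Blum \cite{Blum}. The protocol, the definition and the way outputs are programmed all come from \cite{YYZ}. Our comparisons refer to the arXiv version of that paper, and we know of no independent proof of its theorem. Secret-key independence was introduced in \cite{CKE}.

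The three tools of Section~\ref{prelim} are known in substance, and we prove them in the form we need. Lemma~\ref{two} is the two-key argument of Feige and Shamir \cite{FS}; see also \cite{NY}. Lemma~\ref{race} is a version of the running-time technique of Goldreich and Kahan \cite{GK}. Lemma~\ref{switch} is the argument behind the non-malleable commitments of Pass and Rosen \cite{PR2} and the non-malleable witness indistinguishability of Ostrovsky, Persiano and Visconti \cite{OPV}. A variant of it appears in \cite{YYZ}.

Learning the registered keys one at a time goes back to \cite{CGGM,BGGL}. Scafuro and Visconti \cite{SV} pointed out difficulties in BPK simulators of the kind illustrated above. Our last sampling step extends the split of \cite{GK} into aborting and non-aborting executions to polynomially many classes.

\section{Preliminaries}\label{prelim}

\noindent\textbf{Basic notation.} The security parameter is $n$, PPT means probabilistic polynomial time, and $\approx$ denotes computational indistinguishability. Adversaries have auxiliary inputs, so hardness is against polynomial-size circuits. An algorithm with expected time $Q$ exceeds $t$ steps with probability at most $Q/t$. By cutting it off at a large enough polynomial $t$, we may use expected polynomial-time algorithms as inverters and distinguishers.

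We use a one-way function $f$ on $n$-bit inputs, a pseudorandom function $F_\sigma:\{0,1\}^n\to\{0,1\}^n$ with an $n$-bit seed, and a statistically binding commitment $C(w;\rho)$ in which the committer sends one message. The last two follow from the first \cite{GGM,HILL,Naor}. In Naor's scheme the commitment depends on a random string of the receiver, sent in the session or posted with a key as in \cite{YYZ}. Hiding holds for every such string. We omit these strings from the notation, and disregard the negligible chance that an honestly chosen one is not binding.

\begin{lemma}[two keys]\label{two}
Write $y_i=f(s_i)$. Let $X$ be an expected polynomial-time algorithm with $X(y_0,y_1,s_0)\approx X(y_0,y_1,s_1)$ for all $s_0,s_1\in\{0,1\}^n$. For uniform $s_0,s_1$ and a uniform bit $b$, the output of $X(y_0,y_1,s_b)$ is a preimage of $y_0$ or $y_1$ with negligible probability.
\end{lemma}

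\begin{pf}
By one-wayness, $X(y_0,y_1,s_{1-i})$ inverts $y_i$ with negligible probability. This event can be tested efficiently, so the same holds for $X(y_0,y_1,s_i)$.
\end{pf}

Consider two experiments that may succeed or fail, called the \emph{attempt} and the \emph{test}. A \emph{race} between them proceeds in independent rounds, each consisting of an attempt and then a test. It returns the result of the first successful attempt, but gives up if $n$ tests succeed before that.

\begin{lemma}[races]\label{race}
Let the test succeed with probability $p$ and the attempt with probability $p'$. Suppose the race is held only when an independent event of probability $p$ occurs. Then the expected number of rounds is at most $n$, and the probability of giving up is at most $2|p-p'|+(2/3)^n$.
\end{lemma}

\begin{pf}
Assume $p>0$. The expected number of rounds is at most $p\cdot n/p$. If $p'\ge p/2$, the next success is that of a test with probability at most $p/(p+p')\le 2/3$, and giving up requires this $n$ times in a row. Otherwise the race is held with probability $p\le 2|p-p'|$.
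\end{pf}

\subsection{Tag-based one-left-many-right non-malleable arguments}

\begin{definition}\label{SE}
A family of arguments for $\mathcal{NP}$, indexed by tags, is \emph{simulation-extractable} if the following holds. Let $B$ be a PPT machine that is the verifier in one left execution, with a true statement $x$ and tag $\tau$, and the prover in concurrent right executions with statements and tags of its choice. Then some expected polynomial-time simulator, given $x$, $\tau$ and the auxiliary input of $B$, outputs a view statistically close to that of $B$. It also outputs a witness for every right execution that is accepted in this view and has a tag other than $\tau$.
\end{definition}

This is the assumption of \cite[Section 2.1]{YYZ}, except that we do not need the left statement and tag to be chosen adaptively. Pass and Rosen \cite{PR1,PR2} gave a constant-round construction. As usual, statements pass through witness-preserving reductions, and statements and tags are padded to fixed lengths.

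\head{Commit-then-prove.} To prove a statement with witness $w$ under tag $\tau$, send a commitment to $w$, and show by the argument with tag $\tau$ that it holds a witness. From now on a \emph{proof} means an execution of this protocol. Its \emph{value} is the committed string.

Consider a PPT machine $B$, with auxiliary input, that concurrently gives proofs to honest verifiers and receives proofs from outside provers. For each outside prover, $B$ chooses a statement, a tag and two witnesses $w^0,w^1$ of equal length. At the end $B$ outputs a string. It may also \emph{select} one of its accepted proofs, whose tag must differ from the tags of all outside provers. Let $G_d$ consist of the output of $B$ and the value of the selected proof ($\bot$ if there is none), when all outside provers use $w^d$.

\begin{lemma}[extracting and switching witnesses]\label{switch}
\textup{(a)} If $B$ uses no outside prover, an expected polynomial-time algorithm, given the auxiliary input, samples $G_0$ up to negligible statistical error. The value it returns is $\bot$ or a witness for the selected statement. \textup{(b)} For every $B$ we have $G_0\approx G_1$.
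\end{lemma}

\begin{pf}
(a) Add a dummy left execution with a trivial statement and a random tag, which $B$ ignores, and apply Definition~\ref{SE}. The simulated view determines the output of $B$. Except with negligible probability, we also get an opening of the selected commitment to a witness. By binding, this witness is the value.

(b) By a hybrid argument it suffices to treat one outside prover, since $B$ can play the others itself. Fix the execution up to the moment when this prover is about to send its commitment $\gamma$. This prefix does not depend on $d$. Take as advice the states of all machines and the values of the commitments that $B$ has already sent.

Let $B'$ receive the advice and $\gamma$ and continue the execution, itself playing the verifiers of the proofs whose commitments lie in the prefix. Run the simulator of Definition~\ref{SE} for $B'$. Read the output of $B$ from the view, and the selected value from the advice or from the extracted opening. By binding, this pair is a function of the view. It is therefore statistically close to $G_d$, given the prefix, when $\gamma$ commits to $w^d$. The computation uses $\gamma$ but not its opening, so hiding gives the claim.
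\end{pf}

\section{The CMIM Setting in the BPK Model}

An honest left player $L$ and an honest right player $R$ generate key pairs $(PK_L,SK_L)$ and $(PK_R,SK_R)$. A PPT adversary $\A$ receives the two public keys and an auxiliary input $z$. It adds at most $N$ keys of its own to the public file, where $N$ is any polynomial in $n$. These keys need not be valid. Each key has a fixed role, left or right, and the file does not change afterwards.

Then $\A$ runs at most $N$ \emph{left sessions} with $L$ and at most $N$ \emph{right sessions} with $R$, interleaved as it likes. In each session it names a key of the file for its own side, possibly an honest player's key. The honest players use independent coins in different sessions. The \emph{view} of $\A$ consists of its inputs, its coins and the messages it receives. A right session is \emph{successful} if $R$ accepts it.

\section{Constant-Round CNM Coin-Tossing in the BPK Model}

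\subsection{Definition of CNM coin-tossing}

Let $\M$ be a PPT algorithm that outputs a pseudorandom $n$-bit string together with a trapdoor for it. We call such a pair a \emph{sample}.

\begin{definition}\label{def}
A protocol is a \emph{CNM coin-tossing protocol} if for every $\A$ there is an expected polynomial-time simulator $S$ of the following form. It generates $(PK_R,SK_R)$ with the honest distribution, and a second secret key $SK'_R$ for $PK_R$, so that $SK_R$ and $SK'_R$ are independent and identically distributed. From $(1^n,z,PK_L,PK_R,SK_R)$, and with access to $\M$, it computes a view $str$ and a list $sta$ that assigns a pair (output, trapdoor) to each session. With overwhelming probability, these outputs agree with those that appear in $str$. For all $z$ and $\M$, and for honestly generated $PK_L$, we require:
\begin{itemize}
\item \textbf{\textup{Simulatability.}} For every valid $(PK_R,SK_R)$, $str$ is indistinguishable from the real view.
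\item \textbf{\textup{Strategy-restricted and predefinable randomness.}}
\begin{enumerate}
\item The output of $S$ can be coupled with $2N$ independent samples $\alpha_1,\dots,\alpha_N,\beta_1,\dots,\beta_N$ so that the following holds with overwhelming probability. Left session $i$ is assigned $\alpha_i$. Each successful right session $j$ is assigned $\beta_j$ or some $\alpha_i$, and no $\alpha_i$ is copied twice.
\item It can also be coupled with $N$ independent samples $\beta'_1,\dots,\beta'_N$ so that, with overwhelming probability, each successful right session $j$ is assigned $\beta'_j$.
\end{enumerate}
\item \textbf{\textup{Secret-key independence.}} $(SK_R,str,sta)\approx(SK'_R,str,sta)$.
\end{itemize}
\end{definition}

\subsubsection{Comments and clarifications}\label{comments}

As in \cite[Definition 5.1]{YYZ}, probabilities include the key generation of $L$, and $z$ is fixed before it. The randomness clause says that each side's outputs are distributed as independent samples, and that the two sides are related only by copying. Item~1 is the statement argued in the proof in \cite{YYZ}. Our wording departs from their formal definition in two respects.

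\head{The pattern of copying.} Their definition asks that the joint distribution of outputs be a mixture of distributions with fixed copying patterns. No protocol achieves this. Let $\A$ first complete one left session. If the output begins with $0$, it relays a second left session to a right session; otherwise it plays these two sessions separately. Whether their outputs agree then reveals a bit of the first output, and the same must hold in the simulation. In a mixture of fixed patterns it does not. So the pattern must be allowed to depend on the execution.

\head{Aborted right sessions.} These produce no tossed string, and the protocol leaves their result to $R$. In \cite{YYZ} the simulator fills in these results, and the whole right vector is required to be distributed as $N$ samples, although the argument there treats only successful sessions. Item~2 gives that distribution, with $\beta'_j$ as the result of an aborted session $j$. We do not claim that $S$ computes $\beta'_j$ for such a session. Informally, one should not expect it to. The adversary may finish only when the output lies in a hidden set of density $\varepsilon$. The results of aborted sessions must then avoid that set, although about $1/\varepsilon$ executions are needed to see a single point of it.

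\subsection{Implementation and analysis}

\noindent\textbf{The protocol $\Pi$ of \cite{YYZ}.} The right player picks $s_0,s_1\in\{0,1\}^n$ and a bit $b$ uniformly, posts $PK_R=(f(s_0),f(s_1))$ and keeps $SK_R=s_b$. The left player picks a seed $\sigma$, posts $PK_L=C(\sigma;\rho)$ and keeps $SK_L=(\sigma,\rho)$. A session with left key $c$ and right key $(y_0,y_1)$ runs as follows.
\begin{description}
\item[Stage-1.] $R$ proves, under the tag $(c,y_0,y_1)$, that it knows a preimage of $y_0$ or $y_1$.
\item[Stage-2.] $L$ sends a uniform $u\in\{0,1\}^n$.
\item[Stage-3.] $R$ sends a uniform $v\in\{0,1\}^n$.
\item[Stage-4.] $L$ sends $r=F_\sigma(u)\oplus v$.
\item[Stage-5.] $L$ proves, under the tag $(c,v,r)$, that it knows a pair $(x,\rho')$ such that
\[
\bigl(c=C(x;\rho')\ \text{ and }\ r=F_x(u)\oplus v\bigr)\quad\text{or}\quad f(x)\in\{y_0,y_1\}.
\]
\end{description}
Both proofs are commit-then-prove, and each player uses its secret key as the witness. A player who rejects a proof stops the session. The output is $r$.

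\begin{theorem}\label{main}
Assume one-way functions and a constant-round simulation-extractable argument for $\mathcal{NP}$. Then $\Pi$ is a constant-round CNM coin-tossing protocol in the BPK model.
\end{theorem}

The number of rounds is clearly constant. We describe the simulator and then check its four properties.

\subsubsection*{The description of the simulator}

The simulator generates $PK_R$ honestly, with $SK_R=s_b$ and $SK'_R=s_{1-b}$. It picks the coins of $\A$ once and for all, which fixes the public file.

\head{Tables.} A \emph{table} $T$ lists secrets for some keys of the file: a preimage of one component for a right key, and the committed seed $\sigma_c$ for a left key $c\ne PK_L$. It always contains $(PK_R,SK_R)$, and it may contain a special entry $\star$. The table \emph{explains} an accepted Stage-1 proof of $\A$ if the right key of that session is in $T$. It explains an accepted Stage-5 proof of $\A$, in a session with left key $c$ and messages $u,v,r$, if
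\begin{enumerate}
\item[(i)] $c$ is in $T$ and $r=F_{\sigma_c}(u)\oplus v$, or
\item[(ii)] $L$ has already used the tag $(c,v,r)$ in Stage-5, or
\item[(iii)] $\star$ is in $T$.
\end{enumerate}

\head{Runs.} A \emph{run} with $T$ executes the sessions with $\A$, using fresh coins for the honest players. It is \emph{blocked} as soon as a proof of $\A$ is accepted that $T$ does not explain. In Stage-5, $L$ uses the witness $(x,0\cdots0)$, where $x$ is the entry of $T$ for the session's right key. That entry exists, since Stage-1 did not block the run. There are two kinds of runs, which otherwise follow $\Pi$.
\begin{itemize}
\item In a \emph{plain run}, the Stage-4 messages of $L$ are uniform.
\item A \emph{programmed run} draws an array of $2N$ independent samples $\alpha_i,\beta_j$. In left session $i$, $L$ sends the string of $\alpha_i$ as $r$. In right session $j$, if the left key $c$ is in $T$, then $R$ sends as $v$ the XOR of $F_{\sigma_c}(u)$ and the string of $\beta_j$.
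\end{itemize}
With uniform strings in the array, the two kinds would give the same distribution of views. So for every fixed $T$ their views are indistinguishable.

\head{Extraction.} Let $B$ perform a plain run with $T$, passing the proofs of $\A$ to honest verifiers. It outputs the view of $\A$ and selects the blocking proof, provided that neither $L$ nor $R$ has used its tag as a prover.

This proviso fails with negligible probability. A blocking Stage-1 proof has a right key other than $PK_R$, so its tag differs from those of $R$. A blocking Stage-5 proof has a tag different from those of $L$, by (ii). Finally, the file allows only polynomially many Stage-1 tags, while each Stage-5 tag contains a fresh uniform string ($r$ on the left, $v$ on the right). So tags of different stages coincide with negligible probability.

Let $\Ext(T)$ be the algorithm of Lemma~\ref{switch}(a) for $B$, and say that it succeeds if it returns a witness. Its success probability is negligibly close to the probability that a plain run with $T$ is blocked. A success always gives a new entry for $T$:
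\begin{itemize}
\item A Stage-1 witness is entered as the secret of that session's right key.
\item A Stage-5 witness $(x,\rho')$ gives the entry $(c,x)$ if $c=C(x;\rho')$, $c\ne PK_L$ and $c$ is not in $T$. Otherwise it gives the entry $(\star,x)$.
\end{itemize}

\head{The algorithm.} Start with $k=0$ and $T_0=\{(PK_R,SK_R)\}$. A complete view has \emph{level} $k$ if $T_k$ is the first of the tables $T_0\subset T_1\subset\cdots$ that explains all accepted proofs of $\A$ in it.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Phase 1.} Start a plain run, the \emph{pilot}. Whenever it is blocked under $T_k$, pause it and hold a race. The attempt is $\Ext(T_k)$, and the test is whether a fresh plain run with $T_k$ is blocked. Add the new entry to form $T_{k+1}$, and increase $k$. Resume the pilot once its last proof is explained.

\smallskip
\textbf{Phase 2.} The finished pilot has level $k$. Hold one more race. The attempt is a programmed run with $T_k$, the test is a plain run with $T_k$, and each succeeds if it has level $k$. Output the view of the returned run as $str$.

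\smallskip
In $sta$, assign $\alpha_i$ to left session $i$ and to any successful right session with the same Stage-5 tag. Assign $\beta_j$ to every other right session $j$. If any race gives up, output $\bot$.
\end{minipage}}
\end{center}

\subsubsection*{Analysis of the simulation}

\noindent$\bullet$ \textsf{Expected polynomial time}
\medskip

The races of Phase 1 never look at the pilot. We may therefore imagine that the whole \emph{chain} $T_0\subset\dots\subset T_m$ is drawn first. It ends when a race gives up or when plain runs can no longer be blocked. Each step adds $\star$ or a key of $\A$, so $m\le N+1$. Given the chain, let $P_k$ be the distribution of a programmed run with $T_k$, restricted to level $k$ and not renormalized.

\begin{lemma}\label{time}
For all keys and all $z$, the simulator runs in expected polynomial time and outputs $\bot$ with negligible probability. Given the chain, the run it returns is distributed as $\sum_kP_k$, up to negligible statistical error.
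\end{lemma}

\begin{pf}
Entries never change, so the pilot agrees with a plain run with $T_k$ until the latter is blocked. Hence, given $T_0,\dots,T_k$, the Phase-1 race for $T_k$ is held with exactly the probability that a plain run with $T_k$ is blocked. Likewise, the Phase-2 race for $T_k$ is held with exactly the probability $p_k$ that such a run has level $k$. In both races the success probabilities of attempt and test differ negligibly. Apply Lemma~\ref{race} to each of these at most $2(N+2)$ races. Every round takes expected polynomial time whatever came before, so the first assertion follows.

A run returned at level $k$ is distributed as $P_k$ normalized. The probability of returning one is negligibly close to $p_k$, and so is the mass of $P_k$.
\end{pf}

\noindent$\bullet$ \textsf{Simulatability}
\medskip

Levels can be recognized efficiently from the chain. So replacing programmed runs by plain runs in $\sum_kP_k$ changes the view indistinguishably, and the result is the distribution of the finished pilot. It remains to compare the pilot with the real execution.

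Let $Q$ bound the expected time of Phase 1, and let $t$ be any polynomial. Let $H_0$ run Phase 1 for at most $t$ steps and output the pilot's view, or $\bot$ if the pilot has not finished. We make three changes, \emph{to the pilot only}.
\begin{description}
\item[$H_1$:] $L$ sends $r=g(u)\oplus v$ for a random function $g$. This makes no difference unless $L$ picks the same $u$ twice.
\item[$H_2$:] The function $g$ is $F_\sigma$. The experiment needs only $PK_L$ and oracle access to $g$. By pseudorandomness we may replace $g$ by $F_{\sigma'}$ for an independent seed $\sigma'$, and by hiding we may then let $PK_L$ commit to that seed. So $H_1\approx H_2$.
\item[$H_3$:] $L$ uses $(\sigma,\rho)$ in Stage-5, which is now a valid witness. Take these provers as the outside provers and the rest of the experiment as $B$. Lemma~\ref{switch}(b) gives $H_2\approx H_3$.
\end{description}
The pilot of $H_3$ is a real execution, so $H_3$ outputs the real view unless it outputs $\bot$. The probability of $\bot$ is at most $Q/t$ plus a negligible term in $H_0$, and hence also in $H_3$. Any distinguisher between $str$ and the real view thus has advantage at most $2Q/t$ plus a negligible term. Since $t$ is arbitrary, simulatability follows.

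\medskip
\noindent$\bullet$ \textsf{Strategy-restricted and predefinable randomness}

\begin{lemma}\label{star}
For all $s_0,s_1$, the triple consisting of $str$, $sta$ and the entry $\star$ (if any) is indistinguishable between $SK_R=s_0$ and $SK_R=s_1$. For honestly generated keys, $S$ enters $\star$ with negligible probability.
\end{lemma}

\begin{pf}
Stop $S$ after a total of $t$ rounds of races. By Lemma~\ref{time}, it suffices to prove the first assertion for every polynomial $t$. There are now at most $2t+1$ runs, counting the pilot and the calls to $\Ext$. The key $SK_R$ serves only as a witness for provers inside these runs. Switch it from $s_0$ to $s_1$ in one run at a time, and apply Lemma~\ref{switch}(b) with these provers outside. For the pilot, $B$ is the rest of the simulation, suitably cut off. For any other run, fix everything before it, let $B$ be that run, and regard everything after it as the distinguisher. This includes the calls to $\Ext$: their results are statistically close to $G_0$ and $G_1$ by part (a), and the selected tag is allowed by the proviso.

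Now suppose that a witness $(x,\rho')$ gives the entry $(\star,x)$. By the first assertion and Lemma~\ref{two}, we may assume that $x$ is not a preimage of a component of $PK_R$. Then $c=C(x;\rho')$ and $r=F_x(u)\oplus v$. If $c$ were in the table, binding would give $x=\sigma_c$, and (i) would have explained the proof. So $c=PK_L$ and $x=\sigma$. But $S$ receives only a commitment to $\sigma$, so by hiding this has negligible probability.
\end{pf}

\begin{lemma}\label{copy}
With overwhelming probability, $str$ has the following properties. The messages $u$ of $L$ are distinct. Each message $v$ of $R$ differs from all earlier Stage-3 messages on either side. A successful right session that has the Stage-5 tag of a left session also has its message $u$.
\end{lemma}

\begin{pf}
By simulatability it suffices to check the real execution, where the first two properties are clear. The third follows from two facts, each true with overwhelming probability.

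First, every successful right session with key $PK_L$ has $r=F_\sigma(u)\oplus v$. Let $B$ perform the real execution and select the first Stage-5 proof that violates this, unless its tag is a Stage-1 tag (a negligible event, since $v$ is uniform). Lemma~\ref{switch}(a) extracts a witness, which by binding must contain a preimage of a component of $PK_R$. By Lemma~\ref{switch}(b), with the Stage-1 provers of $R$ outside, the result is indistinguishable between $s_0$ and $s_1$. By Lemma~\ref{two}, a violation has negligible probability.

Second, $F_\sigma$ has no collision among the at most $2N$ Stage-2 messages. Let $H_1,H_2,H_3$ also report whether $g$ has such a collision in the pilot. This needs only oracle access to $g$, so they remain indistinguishable, and in $H_1$ the probability is at most $2N^2/2^n$.
\end{pf}

By Lemma~\ref{star} we may assume that $\star$ is absent. Each successful right session $j$ in $str$ then satisfies (i) or (ii). In case (i) its output is the string of $\beta_j$. In case (ii) its output is the string of some $\alpha_i$, and no $\alpha_i$ is copied twice, because the messages $v$ of $R$ are distinct. This is the pattern required in item~1.

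For item~2 we only store the samples differently. Suppose a left session reaches Stage-4 with messages $(u,v)$ that some right session $j$ with key $PK_L$ has already exchanged, and $\beta_j$ is still unread. Under the \emph{second layout}, it reads $\beta_j$ (for the least such $j$) instead of $\alpha_i$. In either layout each read gives a fresh sample, so the view and the samples read have the same joint distribution. By Lemma~\ref{copy}, under the second layout a left session copied by a successful right session $j$ has read $\beta_j$. So every successful right session $j$ is assigned $\beta_j$.

Both items now follow from the next lemma.

\begin{lemma}\label{bias}
Under either layout, the array of the returned run can be made statistically close to $2N$ independent samples by changing, with overwhelming probability, only cells $\beta_j$ of unsuccessful right sessions.
\end{lemma}

\begin{pf}
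Fix the chain and $k$. Let $W_h$ be a programmed run with $T_k$ in which $R$, after its first $h$ Stage-3 messages, programs with all the seeds in $T_m$. Restricted to level $k$, the run $W_N$ is $P_k$, and $W_0$ agrees with the programmed run with $T_m$.

The runs $W_h$ and $W_{h-1}$ differ only if the $h$-th Stage-3 message of $R$ belongs to a session $j$ whose key is in $T_m\setminus T_k$. That message is then a uniform string in $W_h$ and is computed from $\beta_j$ in $W_{h-1}$. Neither the string nor $\beta_j$ is used anywhere else. Fix all other coins. By the pseudorandomness of $\M$, the conditional probabilities of level $k$ in the two runs differ negligibly. Now redraw the string and $\beta_j$, conditioned on $W_{h-1}$ having level $k$. Up to negligible error, this turns the coins of $W_h$ restricted to level $k$ into those of $W_{h-1}$ restricted to level $k$.

Do this for $h=N,\dots,1$. Step $h$ preserves the history before the $h$-th message. So each redrawn cell belongs to a session whose key \emph{in the original run} is in $T_m\setminus T_k$. Without $\star$, such a session is unsuccessful at level $k$.

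Summing over $k$, we have turned $\sum_kP_k$ into the programmed run with $T_m$, restricted to the disjoint union of the levels. By Lemma~\ref{time}, the missing mass is negligible on average over the chain. In the unrestricted run, the array consists of independent samples.
\end{pf}

\noindent$\bullet$ \textsf{Secret-key independence}
\medskip

Write $O_d$ for the pair $(str,sta)$ computed with $SK_R=s_d$. The first assertion of Lemma~\ref{star} holds for fixed $s_0,s_1$, so $(s_b,O_b)\approx(s_b,O_{1-b})$. Since $b$ is uniform, the latter is distributed as $(s_{1-b},O_b)$. This is the required property, and it completes the proof of Theorem~\ref{main}. \hfill$\square$

\end{document}
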